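\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\calA{\mathcal A}
\def\calD{\mathcal D}
\def\calN{\mathcal N}
\def\calO{\mathcal O}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\wri{\mathrm{wr}}
\def\lft{\mathrm{left}}
\def\rgt{\mathrm{right}}
\def\ve{\varepsilon}

\begin{document}

\title[Certificates and the $A$-polynomial]{Certificates and the
$A$-polynomial, without octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creative telescoping, applied to the $R$-matrix state sum of a knot diagram,
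produces recursions for the colored Jones polynomial. Detcherry and
Garoufalidis showed that at $q=1$ these recursions contain the factors of the
$A$-polynomial, which is one direction of a diagrammatic form of the AJ
Conjecture. We give a short proof of their theorem that needs no
triangulation, no gluing equations and no existence theorem for their
solutions. It rests on the Wirtinger relations and on one $2\times2$
determinant at each crossing. A separate argument at roots of unity shows that
the recursion of each diagram keeps this property when its content is removed.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{The colored Jones polynomial and the $A$-polynomial}

The colored Jones polynomial of a knot $K$ is a sequence
$J_K(n)\in\BZ[q^{\pm1}]$, $n\ge0$, which we normalize to be
$(1-q^{n+1})/(1-q)$ for the unknot. Garoufalidis and L\^e~\cite{GL} proved
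that it is annihilated by a nonzero polynomial in the operators
\[
(Ef)(n)=f(n+1),\qquad (Qf)(n)=q^nf(n),\qquad EQ=qQE.
\]
The left ideals of $\calD=\BQ(q,Q)\langle E\rangle$ are principal. The one
generated by the recursions of $J_K$ has a content-free generator
$\hat A_K(q,Q,E)\in\BZ[q,Q]\langle E\rangle$.

On the classical side, let $\mu,\lambda$ be the standard meridian and
longitude. Call $(L,M)\in(\BC^*)^2$ an \emph{eigenvalue pair} if there are a
representation $\rho:\pi_1(S^3\smallsetminus K)\to\SL(2,\BC)$ and a vector
$v\neq0$ with $\rho(\lambda)v=Lv$ and $\rho(\mu)v=Mv$. The eigenvalue pairs
form a constructible set, and the $A$-polynomial $A_K(L,M)\in\BZ[L,M]$ defines
the union of the curves in its closure~\cite{CCGLS}. We keep the abelian
factor $L-1$.

The AJ Conjecture~\cite{Ga} predicts that $A_K(L,M)$ and
$\hat A_K(1,M^2,L^{-1})$ have the same irreducible factors, apart from those
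that involve only $M$. It holds for many two-bridge and pretzel
knots~\cite{Le,LZ}. Li, Li and Sun~\cite{LLS} have recently found knots for
which the quantum side has an extra factor. Our subject is the opposite
direction, in which one looks for the classical factors on the quantum side.

\subsection{Certificates}
\label{sub.cert}

An oriented diagram $D$ of $K$, with $N\ge1$ crossings and a base arc, gives
a state sum
\begin{equation}
\label{eq.sum}
J_K(n)=\sum_{k\in\BZ^{N+1}}w_D(n,k),
\end{equation}
whose summand is recalled in Section~\ref{sub.sum}. Let $E_0,\dots,E_N$ be the
shifts in $k=(k_0,\dots,k_N)$. A \emph{certificate} of $D$ is an operator
\[
P\in\BQ[q,Q]\langle E,E_0,\dots,E_N\rangle\quad\text{with}\quad Pw_D=0;
\]
see~\cite{WZ} and~\cite[Sec.~3]{DG}. Let $\varphi$ be the ring homomorphism
that sets every $E_i$ equal to $1$. The images of the certificates of $D$ form
a left ideal $I_D$ of $\BQ[q,Q]\langle E\rangle$. Put $I_K=\sum_DI_D$, the sum
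being over all diagrams of $K$.

The certificate recursions $\hat A^c_D$ and $\hat A^c_K$ of Detcherry and
Garoufalidis~\cite{DG} are generators of $\calD I_D$ and $\calD I_K$. Thus
$\hat A^c_K$ is the gcd of the $\hat A^c_D$. We lift them to
$\BZ[q,Q]\langle E\rangle$ by clearing denominators in their expressions in
terms of certificates, so that they lie in $I_D$ and $I_K$. This is how they
are used in~\cite[Sec.~5.2]{DG}, and any such lift will do.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{DG}.

\begin{theorem}[Detcherry--Garoufalidis]
\label{thm.1}
Let $K$ be a knot.
\newline
{\rm (a)} $\hat A_K$ is a right divisor of $\hat A^c_K$ in $\calD$.
\newline
{\rm (b)} Each irreducible factor of $A_K(L,M)$ of positive $L$-degree divides
the Laurent polynomial $B(1,M^2,L^{-1})$ for every $B\in I_K$, and in
particular for $B=\hat A^c_K$.
\end{theorem}

\begin{remark}
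In~\cite{DG} the $A$-polynomial is written in the $\PSL(2,\BC)$ variables
$(M^2,L^2)=(Q,E^{-2})$, and $E$ stands for one particular square root of
$L^{-2}$; see \cite[Thm.~5.1]{DG}. Our proof identifies this root as $L^{-1}$.
Every $\PSL(2,\BC)$ representation of a knot group lifts to $\SL(2,\BC)$, so
no component is lost in our formulation.
\end{remark}

Part (b) says nothing about an element of $I_K$ that is divisible by $q-1$.
The following complement, which is not in~\cite{DG} and is not needed for
Theorem~\ref{thm.1}, shows that for each diagram such factors can be removed.

\begin{theorem}
\label{thm.2}
Let $B\in\BZ[q,Q]\langle E\rangle$, and suppose that $fB\in I_D$ for some
diagram $D$ of $K$ and some nonzero $f\in\BQ[q,Q]$. Then the conclusion of
Theorem~\ref{thm.1}{\rm(b)} holds for $B$. In particular, it holds for the
content-free lift of $\hat A^c_D$.
\end{theorem}

\begin{remark}
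The choice of a lift of the gcd is left implicit in~\cite{DG}. It matters,
because gcds do not commute with setting $q=1$: the operators $E-1$ and $E-q$
are coprime. By Theorem~\ref{thm.2}, part (b) holds for the content-free lift
of $\hat A^c_K$ whenever that lift is a combination of the content-free
$\hat A^c_D$ with coefficients regular at $q=1$. This happens if one diagram
attains the gcd, as it would if \cite[Question~1.4]{DG} had a positive answer.
Without such a hypothesis we do not prove (b) for the content-free lift of the
gcd, and neither does the argument of~\cite{DG}.
\end{remark}

\subsection{Sketch of the proof}

At $q=1$, a certificate becomes a polynomial relation among $Q$ and the ratios
$Ew_D/w_D$ and $E_iw_D/w_D$. So it suffices to find a point at which
\begin{equation}
\label{eq.goal}
Q=M^2,\qquad Ew_D/w_D=L^{-1},\qquad E_iw_D/w_D=1\quad(0\le i\le N).
\end{equation}
This reduction is the one used in~\cite{DG}, and later by Sawabe~\cite{Sa}. To
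find the point, Detcherry and Garoufalidis follow an idea of
D.~Thurston~\cite{Th}. They transform the gluing equations of the octahedral
decomposition into~\eqref{eq.goal}, compute the holonomy of the longitude and
extract its square root. They then invoke the theorem of Kim, Kim and
Yoon~\cite{KKY} that the gluing equations detect the whole $A$-polynomial.

We write the point down and substitute it. A representation puts a vector in
each region of $D$ and an eigenbasis on each arc. In these terms the five
binomials of the $R$-matrix factor (Lemma~\ref{lem.factor}). The product over
the crossings then telescopes, and what remains is the monodromy of the
eigenbasis along the knot, which is the longitude.

The coordinates of the point are not new. Colorings of regions by vectors were
used for parabolic representations by Inoue and Kabaya~\cite{IK} and by
Cho~\cite{Cho}. Yoon~\cite{Yo} treated general representations through Ptolemy
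coordinates on the octahedral decomposition, and our numbers $r_U$ are his
region variables. Closest to us is McPhail-Snyder~\cite{MS}: up to
normalization, our $x_e$ and $1/y_e$ are the octahedral coordinates that he
derives from the Wirtinger presentation. What we add is the direct comparison
with the $R$-matrix, which becomes short when both eigenvectors of the
meridian are used. A single local identity, Equation~\eqref{eq.local}, gives
all of~\eqref{eq.goal}, including the sign of $L$. No result of these papers
is used in the proof.

\section{Knot diagrams, their representations and their arc parameters}
\label{sec.rep}

\subsection{Arcs and regions}

Fix a diagram $D\subset S^2$ as above, with writhe $\wri$. An \emph{arc} is an
edge of the underlying $4$-valent graph. At a crossing of sign $\ve$, the
overpass enters along an arc $a$ and leaves along $a'$, and the underpass
enters along $b$ and leaves along $b'$. We number the four corners, and the
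regions that contain them, as in Figure~\ref{fig.cross}. Some of these arcs or
regions may coincide.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[>=stealth]
\draw[thick,->] (1,-1)--(-1,1);
\draw[line width=7pt,white] (-1,-1)--(1,1);
\draw[thick,->] (-1,-1)--(1,1);
\node at (-1.25,-1.1) {$a$}; \node at (1.3,1.15) {$a'$};
\node at (1.25,-1.1) {$b$}; \node at (-1.25,1.15) {$b'$};
\node at (.8,0) {$1$}; \node at (0,-.8) {$2$};
\node at (0,.8) {$3$}; \node at (-.8,0) {$4$};
\node at (0,-1.7) {$\ve=+1$};
\begin{scope}[xshift=5.5cm]
\draw[thick,->] (-1,-1)--(1,1);
\draw[line width=7pt,white] (1,-1)--(-1,1);
\draw[thick,->] (1,-1)--(-1,1);
\node at (1.25,-1.1) {$a$}; \node at (-1.25,1.15) {$a'$};
\node at (-1.25,-1.1) {$b$}; \node at (1.3,1.15) {$b'$};
\node at (-.8,0) {$1$}; \node at (0,-.8) {$2$};
\node at (0,.8) {$3$}; \node at (.8,0) {$4$};
\node at (0,-1.7) {$\ve=-1$};
\end{scope}
\end{tikzpicture}
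\caption{The corners $1,2,3,4$ lie between the pairs of arcs $(b,a')$,
$(a,b)$, $(a',b')$ and $(a,b')$, respectively.}
\label{fig.cross}
\end{figure}

Along the boundary of a region, the direction of the arcs reverses exactly at
the corners of types $2$ and $3$, and these two types alternate. Hence
\begin{equation}
\label{eq.corners}
\text{every region has as many corners of type $2$ as of type $3$.}
\end{equation}

\subsection{The vectors attached to a representation}

Fix an eigenvalue pair $(L,M)$ with $M^2\ne1$, and a representation $\rho$
that realizes it. Cut the base arc at an interior point, and base $\mu$ and
$\lambda$ there. The images $g_e$ of the Wirtinger generators of the arcs
satisfy
\begin{equation}
\label{eq.wirt}
g_{a'}=g_a,\qquad g_{b'}=g_a^{\ve}\,g_b\,g_a^{-\ve}.
\end{equation}
The product of the matrices $g_a^\ve$ over the successive underpasses,
starting at the cut and written from right to left, is the image
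$\rho(\lambda\mu^{\wri})$ of the blackboard longitude.

Just after the cut, choose eigenvectors $v^\pm$ of $\rho(\mu)$ with
eigenvalues $M^{\pm1}$ and with $\det(v^+,v^-)=1$. Carry them along the knot
by the rule
\[
v^\pm_{a'}=v^\pm_a,\qquad v^\pm_{b'}=g_a^\ve v^\pm_b.
\]
Then $g_ev_e^\pm=M^{\pm1}v_e^\pm$ and $\det(v_e^+,v_e^-)=1$ on every arc. On
returning to the cut, $v^\pm$ has been multiplied by $(LM^{\wri})^{\pm1}$.

Next, assign a vector $u_U\in\BC^2$ to each region $U$ so that
\[
u_{\lft(e)}=g_e\,u_{\rgt(e)}
\]
for the regions on the left and on the right of each arc $e$.
By~\eqref{eq.wirt} this rule is consistent around each crossing. Since $S^2$
is simply connected, the vector of one region can be chosen freely, and it
determines the others. Finally, choose a linear form $\theta$ on $\BC^2$, and
define numbers $r_U,s_e^\pm,t_e^\pm$ by
\[
r_U=\theta(u_U),\qquad u_{\rgt(e)}=s_e^+v_e^++s_e^-v_e^-,\qquad
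t_e^\pm=\theta(v_e^\pm).
\]
We take the free vector, and then $\theta$, outside finitely many lines, so
that all these numbers are nonzero. At each crossing,
\begin{equation}
\label{eq.const}
t^\pm_{a'}=t^\pm_a,\qquad s^\pm_{b'}=s^\pm_b,
\end{equation}
where the second equality holds because
$u_{\rgt(b')}=g_a^\ve u_{\rgt(b)}$. The \emph{arc parameters} are
\[
x_e=M\,\frac{r_{\lft(e)}}{r_{\rgt(e)}},\qquad y_e=\frac{s_e^-}{t_e^+}.
\]
One trip around the knot multiplies both $s^-$ and $t^+$ by $LM^{\wri}$. So
$y_e$ has the same value on the two halves of the base arc.

Fix arbitrary square roots of $M$ and of each $r_U$, and use them to define
$x_e^{1/2}$. Then at each crossing
\begin{equation}
\label{eq.cons}
x_{a'}^{1/2}/x_a^{1/2}=x_b^{1/2}/x_{b'}^{1/2}.
\end{equation}

\subsection{The arc parameters at a crossing}

At a positive crossing, Figure~\ref{fig.cross} gives
\begin{equation}
\label{eq.x}
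x_a=M\frac{r_4}{r_2},\qquad x_{a'}=M\frac{r_3}{r_1},\qquad
x_b=M\frac{r_2}{r_1},\qquad x_{b'}=M\frac{r_4}{r_3}.
\end{equation}

\begin{lemma}
\label{lem.factor}
Put $d=M^{-1}-M$. At a positive crossing,
\begin{gather*}
1-\frac{M^2}{x_a}=\frac{d\,s_a^-t_a^-}{r_4},\qquad
1-\frac{M^2}{x_{a'}}=\frac{d\,s_{a'}^-t_a^-}{r_3},\\
1-x_b=\frac{Md\,s_b^+t_b^+}{r_1},\qquad
1-x_{b'}=\frac{Md\,s_b^+t_{b'}^+}{r_3},\qquad
1-\frac{x_{a'}}{x_a}=\frac{d^2\,t_a^+t_a^-s_b^+s_b^-}{r_1r_4}.
\end{gather*}
In particular, these five numbers are nonzero.
\end{lemma}

\begin{proof}
On any arc, $r_{\rgt}=s^+t^++s^-t^-$ and $r_{\lft}=Ms^+t^++M^{-1}s^-t^-$.
Therefore
\[
r_{\lft}-Mr_{\rgt}=d\,s^-t^-,\qquad r_{\rgt}-Mr_{\lft}=Md\,s^+t^+.
\]
With~\eqref{eq.const}, this gives the first four formulas. For the fifth, we
have $u_2=g_bu_1$, $u_3=g_au_1$ and $u_4=g_au_2$, so
\[
r_1r_4-r_2r_3
=\det\begin{pmatrix}\theta\\ \theta g_a\end{pmatrix}\det(u_1,g_bu_1)
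=(d\,t_a^+t_a^-)(d\,s_b^+s_b^-).
\]
Here the first determinant is computed in the basis $v_a^\pm$ and the second
in the basis $v_b^\pm$.
\end{proof}

\begin{remark}
\label{rem.mirror}
Negative crossings need no separate calculation. Reflect the picture, replace
$g_e$ by $g_e^{-1}$ and $M^{1/2}$ by $M^{-1/2}$, and keep $u_U$, $v_e^\pm$ and
$\theta$. The result obeys all the above rules for a positive crossing. Since
left and right are exchanged, each $x_e^{1/2}$ is inverted, while $s_e^-$ and
$y_e$ are multiplied by the same factor $M^{-1}$ on all four arcs.
\end{remark}

\section{The state sum and its certificates}

\subsection{The summand}
\label{sub.sum}

A \emph{coloring} gives each arc an integer, denoted by the same letter as the
arc, so that $a'-a=b-b'$ at each crossing. Call this difference $k_c$ at the
crossing $c=1,\dots,N$, and let $k_0$ be the color of the base arc. The
colorings are parametrized by $k\in\BZ^{N+1}$, and each color equals $k_0$
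plus a combination of $k_1,\dots,k_N$ with coefficients $0,\pm1$. With
$(q)_m=\prod_{j=1}^m(1-q^j)$, put
\[
G_c(q)=\frac{(q)_{n-a}\,(q)_b}{(q)_{n-a'}\,(q)_{b'}\,(q)_{k_c}}.
\]
We call the linear forms $n-a$, $n-a'$, $b$, $b'$, $k_c$ the \emph{arguments}
of the crossing.

We use the $R$-matrix state sum~\cite{Tu} in the conventions
of~\cite[Sec.~4]{DG}. The summand of~\eqref{eq.sum} is zero unless all colors
lie in $[0,n]$ and $k_1,\dots,k_N\ge0$. In that case
\[
w_D(n,k)=q^{\ell/2}\prod_c G_c(q)\cdot
\begin{cases}
q^{(na+nb'-a'b'-ab)/2}&\text{if }\ve(c)=+1,\\
(-1)^{k_c}q^{(-na'-nb+a'b+ab')/2}&\text{if }\ve(c)=-1.
\end{cases}
\]
Here $\ell$ is an integral linear function of $(n,k)$. It collects all linear
exponents, including those of the local extrema, and its value will not
matter.

The two cases can be merged. We have $\sum_c(ab-a'b')=0$, because
$2(ab-a'b')=a'^2+b'^2-a^2-b^2$ and every arc is incoming once and outgoing
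once. So we may multiply the weight of each crossing by $q^{(ab-a'b')/2}$. A
positive weight becomes
\[
W_c(q)=q^{n(a+b')/2-a'b'}\,G_c(q).
\]
A negative weight becomes $q^{k_c/2}W_c(q^{-1})$, since
\[
G_c(q^{-1})=(-1)^{k_c}q^{-k_c(2n-a-a'+2b'+1)/2}\,G_c(q).
\]
After a change of $\ell$, we obtain
\begin{equation}
\label{eq.w}
w_D(n,k)=q^{\ell/2}\prod_cW_c\bigl(q^{\ve(c)}\bigr).
\end{equation}

\subsection{The ratios of the summand}

Regard $Z=(q^{n/2},q^{k_0/2},\dots,q^{k_N/2})$ as a list of independent
variables. For an integral linear form $m$ in $(n,k)$, write $Q_m^{1/2}$ for
the monomial $q^{m/2}$ in $Z$, so that $Q_n=Q$. Let $\calO$ be the ring
obtained from $\BC[Z^{\pm1}]$ by inverting $1-Q_m$ for all arguments $m$.

Consider the open cone on which all colors lie strictly between $0$ and $n$
and all $k_c$ are positive. It contains the point $n=2N+2$, $k_0=N+1$,
$k_1=\dots=k_N=1$, and hence contains arbitrarily large boxes of lattice
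points. If $\nu$ and $\nu+\delta$ are lattice points of this cone, then
\[
w_D(\nu+\delta)/w_D(\nu)=\widetilde R_\delta(q^{1/2},Z)\big|_{Z=q^{\nu/2}},
\]
where $\widetilde R_\delta$ is a monomial times a product of factors
$(1-q^jQ_m^{\pm1})^{\pm1}$, with $m$ an argument. Put
$R_\delta(Z)=\widetilde R_\delta(1,Z)\in\calO$.

In $R_\delta$, a factor $(q)_m$ of~\eqref{eq.w} contributes
$(1-Q_m)^{m(\delta)}$, a factor $q^{mm'/2}$ contributes
$Q_m^{m'(\delta)/2}Q_{m'}^{m(\delta)/2}$, and $q^{\ell/2}$ contributes $1$.
Thus $R_\delta=\prod_cR_{c,\delta}$, where $R_{c,\delta}$ depends
multiplicatively on the increments of $n,a,a',b,b'$. These increments are
integer combinations of four basic ones. At a positive crossing, the
corresponding values are as follows.
\begin{equation}
\label{eq.table}
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c}
\text{increased by }1&R_{c,\delta}\\ \hline
a,\ a'&\dfrac{Q^{1/2}}{Q_{b'}}\cdot\dfrac{1-Q/Q_{a'}}{1-Q/Q_a}\\
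b,\ b'&\dfrac{Q^{1/2}}{Q_{a'}}\cdot\dfrac{1-Q_b}{1-Q_{b'}}\\
a',\ b&\dfrac1{Q_{b'}}\cdot\dfrac{(1-Q/Q_{a'})(1-Q_b)}{1-Q_{a'}/Q_a}\\
n&Q_a^{1/2}Q_{b'}^{1/2}\cdot\dfrac{1-Q/Q_a}{1-Q/Q_{a'}}
\end{array}
\end{equation}
By~\eqref{eq.w}, a negative crossing has the same table with every variable
inverted. We write $R,R_0,\dots,R_N$ for the ratios $R_\delta$ of the unit
shifts in $n,k_0,\dots,k_N$, and $E^\delta$ for the shift by $\delta$.

\begin{lemma}
\label{lem.cert}
If $P=\sum_\delta p_\delta(q,Q)E^\delta$ is a certificate, then
\begin{equation}
\label{eq.ident}
\sum_\delta p_\delta(q,Q)\,\widetilde R_\delta(q^{1/2},Z)=0
\end{equation}
identically. In particular, $P(1,Q,R,R_0,\dots,R_N)=0$ in $\calO$.
\end{lemma}

\begin{proof}
Dividing $Pw_D=0$ by $w_D$ gives~\eqref{eq.ident} at $Z=q^{\nu/2}$, for $\nu$
in arbitrarily large boxes. A Laurent polynomial that vanishes on arbitrarily
large grids is zero, so the numerator of the left side is zero. For the last
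assertion, set $q^{1/2}=1$.
\end{proof}

\section{Matching the ratios and the arc parameters}

\subsection{The point defined by a representation}

\begin{proposition}
\label{prop.point}
For every eigenvalue pair $(L,M)$ with $M^2\ne1$ there is a $\BC$-algebra
homomorphism $\psi:\calO\to\BC$ such that
\[
\psi(Q)=M^2,\qquad\psi(R)=L^{-1},\qquad\psi(R_0)=\dots=\psi(R_N)=1.
\]
\end{proposition}

\begin{proof}
We use the numbers of Section~\ref{sec.rep}. Send $Q^{1/2}$ to $M$, send
$Q_{k_0}^{1/2}$ to the value of $x_e^{1/2}$ on the base arc, and send
$Q_{k_c}^{1/2}$ to the ratio~\eqref{eq.cons}. Following the knot, we see that
$Q_e^{1/2}$ is sent to $x_e^{1/2}$ for every arc $e$. By
Lemma~\ref{lem.factor} and Remark~\ref{rem.mirror}, no $1-Q_m$ with $m$ an
argument is sent to zero. So this defines $\psi$.

At a positive crossing, substitute~\eqref{eq.x} and Lemma~\ref{lem.factor}
in~\eqref{eq.table}. In view of~\eqref{eq.const}, the four entries become
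\[
\frac{s_{a'}^-}{s_a^-}=\frac{y_{a'}}{y_a},\qquad
\frac{t_b^+}{t_{b'}^+}=\frac{y_{b'}}{y_b},\qquad
\frac{s_{a'}^-t_b^+}{t_a^+s_b^-}=\frac{y_{a'}}{y_b},\qquad
M\,\frac{r_3^{1/2}}{r_2^{1/2}}\,\frac{s_a^-}{s_{a'}^-}.
\]
By Remark~\ref{rem.mirror}, a negative crossing gives the same values with
$M^{-1}$ in place of $M$. Since $s_b^-=s_{b'}^-$, at every crossing we have
\begin{equation}
\label{eq.local}
\psi(R_{c,\delta})=
\frac{y_{a'}^{a'(\delta)}\,y_{b'}^{b'(\delta)}}
{y_a^{a(\delta)}\,y_b^{b(\delta)}}
\left(M^{\ve}\,\frac{r_3^{1/2}}{r_2^{1/2}}\,
\frac{s_a^-s_b^-}{s_{a'}^-s_{b'}^-}\right)^{n(\delta)}.
\end{equation}

Now multiply over the crossings. The $y_e$ cancel, because each arc is
incoming once and outgoing once. The $r_U^{1/2}$ cancel
by~\eqref{eq.corners}. The $s_e^-$ cancel except on the base arc, whose two
halves leave $(LM^{\wri})^{-1}$. The factors $M^\ve$ multiply to $M^{\wri}$.
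Hence $\psi(R_\delta)=L^{-n(\delta)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}

\begin{proof}
Let $P$ be a certificate of a diagram $D$. For fixed $n$ the
sum~\eqref{eq.sum} is finite, and shifting $k$ does not change it. Summing
$Pw_D=0$ over $k$ therefore gives $\varphi(P)J_K=0$. So
$I_K\subset\calD\hat A_K$, which proves (a).

For (b), let $C\subset(\BC^*)^2$ be the curve of an irreducible factor of
$A_K$ of positive $L$-degree. All but finitely many points of $C$ are
eigenvalue pairs with $M^2\ne1$. At such a point, Lemma~\ref{lem.cert} and
Proposition~\ref{prop.point} give
\[
\varphi(P)(1,M^2,L^{-1})=\psi\bigl(P(1,Q,R,R_0,\dots,R_N)\bigr)=0.
\]
Every $B\in I_K$ is a sum of operators $\varphi(P)$, so $B(1,M^2,L^{-1})$
vanishes on $C$.
\end{proof}

\section{Roots of unity and the content of a recursion}

This section proves Theorem~\ref{thm.2}. The factor $f$ may vanish at $q=1$,
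but it does not vanish at a root of unity of large prime order $p$. We divide
by $f$ there, and return to $q=1$ by reducing modulo $p$. The determinant used
below is a form of the curvature, or arithmetic support, of a $q$-difference
operator~\cite{DV,KO}. For reduction modulo primes in the setting of skein
modules, see~\cite{Sk}.

\subsection{A Kummer extension}

\begin{lemma}
\label{lem.domain}
For all large primes $p$, the ring
\[
S=\calO[T_0,\dots,T_N]/(T_0^p-R_0,\dots,T_N^p-R_N)
\]
is a domain.
\end{lemma}

\begin{proof}
Every color contains $k_0$ with coefficient $1$. So arguments that are
distinct as linear forms are not proportional, and their binomials $1-Q_m$ are
coprime. For $c\ge1$, the binomial $1-Q_{k_c}$ occurs in $R_c$ and in no other
$R_i$. The binomials of the arguments $b,b'$ occur in $R_0$ through the
product $\prod_c(1-Q_b)/(1-Q_{b'})$. They do not all cancel, because
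$\sum_c(b-b')=k_1+\dots+k_N\neq0$.

Thus $R_0,\dots,R_N$ are independent in the free abelian group
$\BC(Z)^*/\BC^*$, and for large $p$ they remain independent modulo $p$-th
powers. By Kummer theory, $S\otimes_\calO\BC(Z)$ is a field. It contains $S$,
since $S$ is free over $\calO$.
\end{proof}

\subsection{The norm of a certificate}

Fix a large odd prime $p$, and set $q^{1/2}=\zeta$, a primitive $p$-th root of
unity. The algebra $\calA=\BC[Q]\langle E,E_0,\dots,E_N\rangle$ is then free
over its central subring $\BC[Q^p,E^p,E_0,\dots,E_N]$, with basis $Q^iE^j$ for
$0\le i,j<p$. For $X\in\calA$, let $\calN_X(Q^p,E^p,E_0,\dots,E_N)$ be the
determinant of left multiplication by $X$. It is multiplicative in $X$, and it
lies in $\calA X$ by the Cayley--Hamilton theorem.

\begin{lemma}
\label{lem.norm}
If $P$ is a certificate, then $\calN_P(Q,R,T_0,\dots,T_N)=0$ in $S$.
\end{lemma}

\begin{proof}
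Make $\BC(Z)$ an $\calA$-module by letting $Q$ act by multiplication and
setting
\[
(E^\delta F)(Z)=\widetilde R_\delta(\zeta,Z)\,F(\zeta^\delta Z).
\]
This is the specialization of the action of the shifts on products $Fw_D$.
Equation~\eqref{eq.ident} says that $P$ annihilates the function $1$. Hence so
does $\calN_P(Q^p,E^p,E_0,\dots,E_N)$.

Since $\prod_{j=1}^p(1-q^jx)=1-x^p$, the operator $E^{p\delta}$ acts as
multiplication by $R_\delta(Z^p)$. So $\BC(Z)$ is an $S$-module in which
$F\in\calO$ acts as multiplication by $F(Z^p)$ and $T_i$ acts as $E_i$. The
elements $Q,R\in S$ act as the operators $Q^p,E^p$. Therefore
$\sigma=\calN_P(Q,R,T_0,\dots,T_N)$ annihilates $1$.

The ring $S$ is a domain and is integral over $\calO$. If $\sigma$ were
nonzero, it would divide a nonzero element of $\calO$. No such element
annihilates $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.2}}

\begin{proof}
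Write $fB=\varphi(P)$ with $P$ a certificate of $D$, and let $C$ be as in the
proof of Theorem~\ref{thm.1}. Each homomorphism $\psi$ of
Proposition~\ref{prop.point} extends to $S$ by $T_i\mapsto1$. So
Lemma~\ref{lem.norm} gives
\[
\calN_f(M^2)\,\calN_B(M^2,L^{-1})=\calN_P(M^2,L^{-1},1,\dots,1)=0
\]
at all but finitely many points of $C$. Here $\calN_f$ depends on its first
variable alone, and it is nonzero when $f(\zeta^2,Q)\ne0$. Since $M$ is
nonconstant on each component of $C$, we conclude that for all large $p$
\begin{equation}
\label{eq.NB}
\calN_B(M^2,L^{-1})=0\quad\text{on all of }C.
\end{equation}

The polynomial $\calN_B(U,V)$ has coefficients in $\BZ[\zeta]$. Modulo
$1-\zeta$, the algebra $\BZ[\zeta][Q]\langle E\rangle$ becomes the commutative
ring $\mathbb F_p[Q,E]$, where $B^p=B(1,Q^p,E^p)$. Taking determinants gives
\begin{equation}
\label{eq.cong}
\calN_B(U,V)^p\equiv B(1,U,V)^{p^2}\pmod{1-\zeta}.
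\end{equation}

Let $(L,M)\in C$ have algebraic coordinates, and put $\beta=B(1,M^2,L^{-1})$.
If $\beta\ne0$, then for large $p$ the numbers $L$, $M$ and $\beta$ are units
at every place above $p$. This contradicts~\eqref{eq.NB} and~\eqref{eq.cong}.
So $\beta=0$. The algebraic points are Zariski dense in $C$, and the theorem
follows.
\end{proof}

\end{document}
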